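\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak expectations for tensor products and group algebras]{Weak expectations for maximal tensor products and full group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

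\begin{abstract}
We determine when the maximal tensor product of a unital $C^*$-algebra with a von Neumann algebra has the weak expectation property (WEP), and when it is QWEP: in both cases one factor has to be nuclear. In particular, a discrete group $G$ is amenable if and only if $C^*(G)\otimes_{\max}\B(\ell^2)$ has the WEP. We do not settle whether the second factor can always be dropped. We do show that $C^*(G)$ is neither QWEP nor exact for several of the standard families of non-amenable groups without free subgroups: Burnside groups of large odd exponent, wreath products, residually finite groups of positive rank gradient, and the groups of Monod and Lodha--Moore.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra $A\subseteq \B(H)$ has the \emph{weak expectation property} (WEP) if the inclusion $A\to A^{**}$ extends to a contractive completely positive map on $\B(H)$. It is \emph{QWEP} if it is a quotient of an algebra with the WEP. Lance \cite{Lan} introduced the WEP and proved that the reduced $C^*$-algebra of a discrete group $G$ has it only if $G$ is amenable. The corresponding problem for the full $C^*$-algebra $C^*(G)$ is much harder. For free groups it is Kirchberg's form of the Connes embedding problem \cite{Kir}, which was solved in \cite{MIP}. It follows that $C^*(G)$ fails the WEP if $G$ has a non-abelian free subgroup. It also fails if $G$ does not have Kirchberg's factorization property (see \cite[Chapter 6]{BO}), or if $G$ is countable and non-amenable and $C^*(G)$ has the lifting property \cite{Roy}. For a general non-amenable group the problem is open, as far as we know.

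There is a parallel problem for tensor products. Ozawa \cite{Oz03} showed that the minimal tensor square of $\B(\ell^2)$ fails the WEP. Answering a question of Pisier, Roydor \cite[Theorem F]{Roy} recently proved that $A\otimes_{\max}B$ fails the WEP if \emph{both} $A$ and $B$ contain a unital completely isometric copy of $\B(\ell^2)$. Our first result leaves one of the factors arbitrary, and covers the QWEP as well.

\begin{theorem}\label{thm tensor}
Let $A$ be a unital $C^*$-algebra and let $M$ be a von Neumann algebra. Then $A\otimes_{\max}M$ has the WEP (respectively, is QWEP) if and only if one of $A$ and $M$ is nuclear and the other has the WEP (respectively, is QWEP).
\end{theorem}

As $C^*(G)$ is nuclear precisely when $G$ is amenable \cite{Lan}, this solves the problem for groups up to a factor of $\B(\ell^2)$.

\begin{corollary}\label{cor stable}
A discrete group $G$ is amenable if and only if $C^*(G)\otimes_{\max}\B(\ell^2)$ has the WEP, if and only if this algebra is QWEP.
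\end{corollary}

We fall short of removing the extra factor for all groups. Our second result removes it for the following families, each of which contains non-amenable groups without non-abelian free subgroups. The method also applies to Kirchberg's question whether exactness of $C^*(G)$ implies amenability.

\begin{theorem}\label{thm groups}
Suppose that some subgroup of the discrete group $G$ maps onto one of the following:
\begin{enumerate}
\item a free Burnside group $B(2,n)$, where $n$ is odd and sufficiently large;
\item a wreath product $K\wr H$, where $K$ is non-trivial and $H$ is non-amenable;
\item a finitely generated residually finite group with positive rank gradient, or with positive first $\ell^2$-Betti number;
\item Monod's group $H(R)$ for a subring $R\neq\Z$ of $\R$, or the Lodha--Moore group.
\end{enumerate}
Then $C^*(G)$ is neither QWEP nor exact.
\end{theorem}

Case (3) includes the torsion groups of Osin \cite{Osi} and Schlage-Puchta \cite{SP}. In that case only the statement about the QWEP is new, since non-exactness follows from residual finiteness \cite{Kir}. Case (2) gives another characterization valid for all groups: $H$ is amenable if and only if $C^*(\Z/2\wr H)$ has the WEP.

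Section \ref{sec prelim} introduces a number $\kappa(A)$ that measures how well the generators of the full $C^*$-algebra of the free group can be recovered from $A$. We show that it is bounded away from zero for algebras that are QWEP or exact. This is a variant of Pisier's approach to exactness through completely Sidon sets \cite{PisSidon}, and it is the only place where we use \cite{MIP}.

In Section \ref{sec tensor} we prove Theorem \ref{thm tensor}. The main ingredient is a Bernoulli cocycle due to Berendschot and Vaes \cite{BV}. Roydor \cite[Section 2]{Roy} combined this cocycle with finite quotients of a wreath product and Fell absorption, and we follow him in this. What we add is that the construction yields a completely positive map into the free group algebra itself, so that the test of Section \ref{sec prelim} applies.

Section \ref{sec cocycles} builds such maps from cocycles for group actions. Section \ref{sec burnside} applies them to random forests and proves case (1) of Theorem \ref{thm groups}, and Section \ref{sec free} applies them to measurable free subgroups and proves the other cases. The idea of substituting these objects for a free subgroup comes from work on Dixmier's unitarizability problem by Epstein and Monod \cite{EM} and by Monod and Ozawa \cite{MO}. Section \ref{sec questions} lists some questions.

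\section{Preliminaries: a test for weak expectations}\label{sec prelim}

Throughout, $\F$ is the free group on $s_1,s_2$. We write $u_w$ for the canonical unitaries in $C^*(\F)$, and put $u_0=1$ and $u_i=u_{s_i}$. We regard $C^*(\F)$ as acting on a Hilbert space $\mathcal K$ in its universal representation. The minimal tensor product is denoted by $\otimes$, and `ucp' stands for `unital completely positive'. We use freely that ucp maps induce ucp maps of minimal and of maximal tensor products \cite[Theorem 3.5.3]{BO}.

\begin{definition}
For a unital $C^*$-algebra $A$, let
$$
\kappa(A):=\inf\ \max_{i=1,2}\|\Psi(z_i)-u_i\|,
$$
where the infimum is over all $n\geq 1$, all contractions $z_1,z_2\in M_n(A)$, and all ucp maps $\Psi\colon M_n(A)\to C^*(\F)$. For a discrete group $G$, put $\kappa(G):=\kappa(C^*(G))$.
\end{definition}

\begin{lemma}\label{lem permanence}
Let $A$ and $B$ be unital $C^*$-algebras.
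\begin{enumerate}
\item We have $\kappa(A)\leq\kappa(B)$ if $B$ is a quotient of $A$, or a matrix algebra over $A$, or the range of a conditional expectation on $A$.
\item If a subgroup of $G$ maps onto $H$, then $\kappa(G)\leq\kappa(H)$.
\item If $A$ is the closure of an increasing union of unital homomorphic images of $C^*$-algebras $A_k$, then $\inf_k\kappa(A_k)\leq\kappa(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose $\Psi$ with the quotient map or the expectation, and note that contractions lift to contractions. The case of matrix algebras is immediate. Part (2) follows, as the full $C^*$-algebra of a subgroup is the range of a conditional expectation on $C^*(G)$. For (3), approximate the $z_i$ in norm by contractions from the union, and lift these.
\end{proof}

If $y_1,y_2$ are contractions in a unital $C^*$-algebra $B$, then there is a ucp map
\begin{equation}\label{eq dilation}
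C^*(\F)\to B,\qquad u_i\mapsto y_i.
\end{equation}
Indeed, each $y_i$ is the upper left corner of a unitary in $M_2(B)$. These unitaries define a $*$-homomorphism on $C^*(\F)$, which we compress to that corner.

\begin{proposition}\label{prop test}
There is a constant $\kappa_0>0$ such that every unital $C^*$-algebra $A$ with $\kappa(A)<\kappa_0$ is neither QWEP nor exact.
\end{proposition}

\begin{proof}
By \cite{MIP} and \cite{Kir}, the minimal and maximal norms differ on $C^*(\F)\odot C^*(\F)$. Pisier's linearization theorem \cite[Theorem 1]{Pis96} says that they then differ, at some matrix level, on the tensor product of the spans of $u_0,u_1,u_2$. So there are $m\geq1$ and $b_0,b_1,b_2\in L:=M_m(C^*(\F))$ such that $t:=\sum_{i=0}^2u_i\otimes b_i$ satisfies $\|t\|_{\min}<\|t\|_{\max}$. Put
$$
\kappa_0:=\min\Big\{\frac1{40},\ \frac{\|t\|_{\max}-\|t\|_{\min}}{\|b_1\|+\|b_2\|}\Big\}.
$$
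Let $z_1,z_2\in M_n(A)$ and $\Psi$ be as in the definition of $\kappa(A)$, and assume that $\varepsilon:=\max_i\|\Psi(z_i)-u_i\|<\kappa_0$. Put $z_0=1$.

Suppose first that $A$ is QWEP. Then there is a surjection $q\colon B\to M_n(A)$, where $B$ is unital and has the WEP. Lift $z_1,z_2$ to contractions $y_1,y_2\in B$, and put $y_0=1$. By Kirchberg's theorem \cite[Corollary 13.2.5]{BO} we have $B\otimes_{\max}L=B\otimes L$. Applying $\Psi\circ q$ and then using \eqref{eq dilation}, we get
$$
\Big\|\sum_i\Psi(z_i)\otimes b_i\Big\|_{\max}\leq\Big\|\sum_i y_i\otimes b_i\Big\|_{\max}=\Big\|\sum_i y_i\otimes b_i\Big\|_{\min}\leq\|t\|_{\min}.
$$
Hence $\|t\|_{\max}\leq\|t\|_{\min}+\varepsilon(\|b_1\|+\|b_2\|)$, contrary to the choice of $\kappa_0$.

Suppose next that $A$ is exact. Let $E$ be the span of $u_0,u_1,u_2$, and define $T\colon E\to M_n(A)$ by $T(u_i)=z_i$. This map is completely contractive by \eqref{eq dilation}. If $x=\sum_i x_i\otimes u_i\in M_k(E)$, then $\|x_i\|\leq\|x\|$ for each $i$, and so
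$$
\|T(x)\|\geq\|\Psi T(x)\|\geq(1-2\varepsilon)\|x\|\geq\tfrac{19}{20}\|x\|.
$$
Subspaces of exact $C^*$-algebras have exactness constant one, so $E$ has exactness constant at most $20/19$. However, this constant is at least $3/(2\sqrt2)>20/19$ by \cite[Theorem 21.5]{PisBook}.
\end{proof}

\section{Maximal tensor products with von Neumann algebras}\label{sec tensor}

Our aim in this section is the following result.

\begin{proposition}\label{prop tensor}
Let $A$ be a non-nuclear unital $C^*$-algebra, and let $B$ be a unital $C^*$-algebra that has a $C^*$-subalgebra isomorphic to $\prod_{m\geq1}M_m(\C)$. Then $\kappa(A\otimes_{\max}B)=0$.
\end{proposition}

We start by extracting a finite von Neumann algebra from $A$. A bar denotes the complex conjugate algebra.

\begin{lemma}\label{lem finite}
Let $A$ be a non-nuclear unital $C^*$-algebra. There are a von Neumann algebra $P$ with a faithful normal tracial state $\tau$, and unitaries $x_1,\dots,x_d\in P$, with the following properties.
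\begin{enumerate}
\item The element $Q:=\frac1d\sum_jx_j\otimes\overline{x_j}$ of $P\otimes\overline P$ has norm at most $1/4$.
\item For each $\varepsilon>0$ there are $n\geq1$, contractions $a_1,\dots,a_d\in M_n(A)$ and a ucp map $\theta\colon M_n(A)\to P$ such that $|\tau(\theta(a_j)x_j^*)-1|<\varepsilon$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $A^{**}$ is not injective \cite[Chapter 9]{BO}. By Takesaki duality \cite{Tak}, there are a semifinite von Neumann algebra $N$ and an action $\vartheta$ of $\R$ on $N$ such that
$$
A^{**}\vn\B(\ell^2)\cong N\rtimes_\vartheta\R.
$$
Crossed products by $\R$ preserve injectivity, so $N$ is not injective. The projections of finite trace in $N$ increase to $1$, so $pNp$ is non-injective for one of them.

Haagerup's criterion \cite[Lemma 2.2]{Haa} states that a finite von Neumann algebra is injective if and only if $\|\sum_{j=1}^d qx_j\otimes\overline{qx_j}\|_{\min}=d$ for all unitaries $x_1,\dots,x_d$ and all non-zero central projections $q$. After making $p$ smaller, we thus find unitaries in $P:=pNp$ for which $\|Q\|<1$. Replacing them by all their products of length $k$ replaces $Q$ by $Q^k$. This gives (1).

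For (2), view $N\rtimes_\vartheta\R$ inside $N\vn\B(L^2(\R))$ in the usual way, and let $\iota$ be the inclusion of $N$ in the crossed product. Slice by the vector state of a unit vector $f\in L^2(\R)$ and compress by $p$. This gives a normal ucp map $\theta_f\colon A^{**}\vn\B(\ell^2)\to P$ with
$$
\theta_f(\iota(x))=\int|f(t)|^2\,p\,\vartheta_{-t}(x)\,p\,dt\qquad(x\in N).
$$
If $f$ is supported close enough to $0$, then $\tau(\theta_f(\iota(x_j))x_j^*)$ is within $\varepsilon/3$ of $1$ for all $j$.

Let $e_n\in A^{**}\vn\B(\ell^2)$ be the projection onto the first $n$ coordinates of $\ell^2$. The corner that it defines is $M_n(A)^{**}$. By normality of $\theta_f$ and Kaplansky's density theorem, there are $n$ and contractions $a_j\in M_n(A)$ with
$$
\tau(p-\theta_f(e_n))<\varepsilon/3\quad\text{and}\quad|\tau(\theta_f(a_j)x_j^*)-1|<2\varepsilon/3.
$$
Now take $\theta(a):=\theta_f(a)+\varphi(a)(p-\theta_f(e_n))$, where $\varphi$ is any state on $M_n(A)$.
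\end{proof}

Fix $P$, $\tau$ and $x_1,\dots,x_d$ as in the lemma, and index the $x_j$ by $\Z/d$. Let $\Omega$ be the compact group $(\Z/d)^{\F\times\{1,2\}}$ with its Haar measure, and let $\F$ act on it by $(w\omega)(h,i)=\omega(w^{-1}h,i)$. Put
$$
\Gamma:=\widehat\Omega\rtimes\F\cong(\Z/d)^2\wr\F,
$$
and let $v\colon\Gamma\to\F$ be the quotient map. We identify $\C[\widehat\Omega]$ with the locally constant functions on $\Omega$, and write $e_{ij}$ for the characteristic function of $\{\omega\mid\omega(e,i)=j\}$.

As $\F$ is free, there is a unique map $\alpha$ from $\F\times\Omega$ to the unitary group of $P$ with
$$
\alpha(ww',\omega)=\alpha(w,w'\omega)\alpha(w',\omega)\quad\text{and}\quad\alpha(s_i,\omega)=x_{\omega(e,i)}.
$$
Let $P$ act on $\mathcal H:=L^2(\Omega;L^2(P,\tau))$ by left multiplication. The formulas
$$
(R(\chi)\xi)(\omega)=\chi(\omega)\xi(\omega),\qquad (R(w)\xi)(w\omega)=\xi(\omega)\alpha(w,\omega)^*,
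$$
for $\chi\in\widehat\Omega$ and $w\in\F$, define a unitary representation $R$ of $\Gamma$ on $\mathcal H$ that commutes with $P$. Let $\xi_0\in\mathcal H$ be the constant function $1$. The next lemma is a form of the argument of Berendschot and Vaes \cite{BV}.

\begin{lemma}\label{lem normal}
The representation $R$ extends to a normal representation of the group von Neumann algebra $L(\Gamma)$.
\end{lemma}

\begin{proof}
The positive definite function $\phi:=\langle R(\cdot)\xi_0,\xi_0\rangle$ is given by
$$
\phi(w\chi)=\int\chi(\omega)\,\tau(\alpha(w,\omega)^*)\,d\omega.
$$
Parseval's identity therefore gives
$$
\sum_{\chi\in\widehat\Omega}|\phi(w\chi)|^2=\int|\tau(\alpha(w,\omega))|^2d\omega=(\tau\otimes\overline\tau)\Big(\int\alpha(w,\omega)\otimes\overline{\alpha(w,\omega)}\,d\omega\Big).
$$
Think of $(h,i)$ as the edge between $h$ and $hs_i^{-1}$ in the Cayley tree of $\F$. Then $\alpha(w,\omega)$ is a product of $|w|$ factors $x_{\omega(h,i)}^{\pm1}$, one for each edge of the geodesic from $e$ to $w^{-1}$. These edges are distinct, so the factors are independent. The last integral is thus a product of $|w|$ terms, each equal to $Q$ or $Q^*$, and it has norm at most $4^{-|w|}$. There are $4\cdot3^{\ell-1}$ elements of length $\ell\geq 1$ in $\F$, and so $\phi\in\ell^2(\Gamma)$.

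By Godement's theorem \cite[13.8.6]{Dix}, the subrepresentation generated by $\xi_0$ is contained in the regular representation. Its images under the intertwiners $y\in P$ span a dense subspace of $\mathcal H$. Hence $R$ is contained in a multiple of the regular representation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop tensor}]
The group $\Gamma$ is residually finite \cite{Gru}. Choose a strictly decreasing sequence of finite index normal subgroups $\Gamma_k$ with trivial intersection, and let $m_k=[\Gamma:\Gamma_k]$. The regular representations of the groups $\Gamma/\Gamma_k$ define a $*$-homomorphism
$$
\sigma\colon\C[\Gamma]\to\Pi:=\prod_kM_{m_k}(\C),
$$
and we may regard $\Pi$ as a subalgebra of $B$. The image of $\sigma$ in a tracial ultraproduct of the algebras $M_{m_k}(\C)$ generates a copy of $L(\Gamma)$, onto which there is a conditional expectation. Moreover $\Pi$ is injective, so there is a ucp map $B\to\Pi$ that fixes $\Pi$. Composing these maps, we get a ucp map
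$$
E\colon B\to L(\Gamma)\quad\text{with}\quad E(\sigma(t))=\lambda_t\quad(t\in\Gamma).
$$
By Fell absorption, $\lambda_t\mapsto\lambda_t\otimes u_{v(t)}$ extends to a normal $*$-homomorphism $\Delta\colon L(\Gamma)\to L(\Gamma)\vn\B(\mathcal K)$.

Let $\varepsilon>0$, and take $n$, $a_j$ and $\theta$ from Lemma \ref{lem finite}. Define $V\colon\mathcal K\to\mathcal H\otimes\mathcal K$ by $V\eta=\xi_0\otimes\eta$. By Lemma \ref{lem normal} the map $R\vn\id$ is defined on $L(\Gamma)\vn\B(\mathcal K)$, and its range commutes with $P\otimes1$. Hence
$$
\Psi(a\otimes b):=V^*\,(\theta(a)\otimes1)\,(R\vn\id)\big(\Delta(E(b))\big)\,V
$$
defines a ucp map $\Psi\colon M_n(A)\otimes_{\max}B\to\B(\mathcal K)$.

We claim that $\Psi$ takes values in $C^*(\F)$. Indeed, $\Psi(a\otimes b)$ is the slice of $\Delta(E(b))$ by the normal functional $y\mapsto\langle\theta(a)R(y)\xi_0,\xi_0\rangle$ on $L(\Gamma)$. Any normal functional is a norm limit of linear combinations of the Fourier coefficient functionals $y\mapsto\widehat y(t)$. The slice of $\Delta(y)$ by such a functional is $\widehat y(t)u_{v(t)}$, and the claim follows.

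Finally, put
$$
z_i:=\sum_ja_j\otimes\sigma(s_ie_{ij})=(1\otimes\sigma(s_i))\sum_ja_j\otimes\sigma(e_{ij})\in M_n(A\otimes_{\max}B).
$$
For fixed $i$ the $e_{ij}$ are orthogonal projections, so $z_i$ is a contraction. The element $s_ie_{ij}\in\C[\Gamma]$ is supported on $v^{-1}(s_i)$, and therefore
$$
\Psi(z_i)=\sum_j\langle\theta(a_j)R(s_ie_{ij})\xi_0,\xi_0\rangle\,u_i=\frac1d\sum_j\tau(\theta(a_j)x_j^*)\,u_i.
$$
This is within $\varepsilon$ of $u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tensor}]
Both properties pass to ranges of conditional expectations and to tensor products with nuclear algebras \cite[Sections 3 and 4]{Oz04}. Slicing by a state gives a conditional expectation from $A\otimes_{\max}M$ onto either factor. So it suffices to show that $A\otimes_{\max}M$ is not QWEP if neither factor is nuclear. A non-nuclear von Neumann algebra contains a copy of $\prod_mM_m(\C)$ by \cite[Corollary 1.9]{Was}, so Propositions \ref{prop tensor} and \ref{prop test} apply.
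\end{proof}

\begin{remark}
The statement about the QWEP is false for the minimal tensor product. Indeed, there are finite rank completely contractive multipliers of $L(\F)$ that tend pointwise to the identity on $C^*_r(\F)$ \cite[Chapter 12]{BO}. Tensoring them with the identity and taking a cluster point shows that $C^*_r(\F)\otimes\B(\ell^2)$ is relatively weakly injective in $L(\F)\vn\B(\ell^2)$. It is therefore QWEP.
\end{remark}

\section{Completely positive maps from cocycles}\label{sec cocycles}

In this section $G$ is a countable group with a non-singular action on a standard probability space $(X,\mu)$. We write $r_g(x)=d\mu(gx)/d\mu(x)$ for the Radon--Nikodym cocycle, and we discard null sets without comment. The canonical unitaries in the maximal crossed product $L^\infty(X)\rtimes_{\max}G$ are denoted by $\delta_g$.

\begin{definition}
A \emph{partial cocycle} is a measurable map $c\colon S\to\F$, where $S\subseteq G\times X$ is a measurable set containing $\{e\}\times X$, such that whenever $(h,x)$ and $(g,hx)$ are in $S$, so are $(h^{-1},hx)$ and $(gh,x)$, and
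$$
c(gh,x)=c(g,hx)\,c(h,x).
$$
We put $\widehat c(g,x):=u_{c(g,x)}$ for $(g,x)\in S$, and $\widehat c(g,x):=0$ otherwise.
\end{definition}

\begin{lemma}\label{lem cocycle}
For each partial cocycle $c$ there is a ucp map $\Psi_c\colon L^\infty(X)\rtimes_{\max}G\to C^*(\F)$ with
\begin{equation}\label{eq Psi}
\Psi_c(f\delta_g)=\int f(gx)\,r_g(x)^{1/2}\,\widehat c(g,x)\,d\mu(x).
\end{equation}
Its minimal Stinespring representation is normal on $L^\infty(X)$.
\end{lemma}

\begin{proof}
The integral is an absolutely convergent series in the $u_w$, so \eqref{eq Psi} defines a unital map from the algebraic crossed product to $C^*(\F)$. Take finitely many elements $a_j=f_j\delta_{g_j}$ and put $F_j=f_j\,r_{g_j^{-1}}^{1/2}\in L^2(X)$. The substitution $y=g_kx$ and the chain rule give
\begin{equation}\label{eq gram}
\Psi_c(a_j^*a_k)=\int\overline{F_j(y)}F_k(y)\,K_y(j,k)\,d\mu(y),\qquad K_y(j,k):=\widehat c(g_j^{-1}g_k,\,g_k^{-1}y).
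\end{equation}
For fixed $y$, the condition $K_y(j,k)\neq0$ is an equivalence relation on the indices. On the class of an index $l$ we have $K_y(j,k)=K_y(l,j)^*K_y(l,k)$. So the matrix $K_y$ is positive, and hence so is the matrix $(\Psi_c(a_j^*a_k))_{j,k}$.

The algebraic crossed product is spanned by unitaries. The Stinespring construction therefore gives a representation of it by bounded operators, and this extends to the maximal crossed product. By \eqref{eq gram}, the coefficients of the restriction to $L^\infty(X)$ are given on a dense set of vectors by integrable functions. This proves normality.
\end{proof}

One source of partial cocycles is a \emph{measurable free subgroup}. By this we mean an essentially free non-singular action of $\F$ on $X$ with $\F x\subseteq Gx$ for almost every $x$. Put
$$
S=\{(g,x)\mid gx\in\F x\},
$$
and let $c(g,x)$ be the element of $\F$ with $c(g,x)x=gx$. Write $\Psi_c=V^*\pi(\cdot)V$ for the minimal Stinespring dilation, and put $\beta_i:=\int r_{s_i}^{1/2}d\mu\leq1$. Note that $\beta_i=1$ if $\F$ preserves $\mu$.

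\begin{lemma}\label{lem dense}
In this situation, let $\rho\colon D\to L^\infty(X)\rtimes_{\max}G$ be a unital $*$-homomorphism such that $\pi(\rho(D))''$ contains the range of $\pi$. Then $\kappa(D)\leq\max_i(1-\beta_i)$.
\end{lemma}

\begin{proof}
For $i=1,2$, partition $X$ into measurable sets $X_{i,g}$, $g\in G$, such that $s_ix=gx$ on $X_{i,g}$. The partial isometries $\pi(\delta_g1_{X_{i,g}})$, $g\in G$, have orthogonal source projections and orthogonal range projections. Their sum thus converges strongly to a contraction $v_i\in\pi(\rho(D))''$. On $X_{i,g}$ we have $r_g=r_{s_i}$ and $c(g,\cdot)=s_i$, so \eqref{eq Psi} gives $V^*v_iV=\beta_iu_i$.

By Kaplansky's density theorem, $\beta_iu_i$ is in the weak operator closure of the convex set
$$
\{\Psi_c(\rho(z))\mid z\in D,\ \|z\|\leq1\}\subseteq C^*(\F).
$$
As $C^*(\F)$ is in its universal representation, the weak operator topology restricts to its weak topology as a Banach space. By the Hahn--Banach theorem, $\beta_iu_i$ is in the norm closure of this set.
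\end{proof}

To apply this with $D=C^*(G)$, we need to recover $L^\infty(X)$ from $G$. We do this with fixed point sets, an idea used for branch groups by Dudko and Grigorchuk \cite{DG}. A measurable set is \emph{wandering} for $h\in G$ if its translates under the powers of $h$ are pairwise disjoint.

\begin{lemma}\label{lem fix}
In the same situation, let $h\in G$, and suppose that $X\setminus\Fix(h)$ is a countable union of wandering sets for $h$. Then $\pi(1_{\Fix(h)})\in\pi(\delta_h)''$.
\end{lemma}

\begin{proof}
Put $Y=\Fix(h)$. Let $a=f\delta_g$ and $b=f'\delta_{g'}$. Then $a1_Yb=F\delta_{gg'}$ and $a\delta_h1_Yb=F\delta_{ghg'}$ for the same function $F$, which is supported on $gY$. The two integrands in \eqref{eq Psi} therefore vanish unless $g'x\in Y$. On that set $gg'$ and $ghg'$ agree as maps, so they have the same Radon--Nikodym derivative and the same value of $\widehat c$. Hence $\Psi_c(a1_Yb)=\Psi_c(a\delta_h1_Yb)$, and by minimality of the dilation
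$$
\pi(\delta_h)\pi(1_Y)=\pi(1_Y).
$$
Conversely, suppose that $\pi(\delta_h)\zeta=\zeta$. Then $Z\mapsto\langle\pi(1_Z)\zeta,\zeta\rangle$ is a finite $h$-invariant measure on $X$, countably additive by normality. It vanishes on wandering sets, so $\pi(1_Y)\zeta=\zeta$. Thus $\pi(1_Y)$ is the spectral projection of $\pi(\delta_h)$ for the eigenvalue $1$.
\end{proof}

\section{Random forests and Burnside groups}\label{sec burnside}

Let $G$ be a group generated by $g_1$ and $g_2$. Its Cayley graph has vertex set $G$ and, for each $h\in G$ and $i=1,2$, an edge $(h,i)$ from $h$ to $hg_i$ with label $s_i$. A \emph{cycle} is a closed path of positive length with pairwise distinct edges, and a \emph{forest} is a set of edges that contains no cycle. A \emph{random forest} is a probability measure on the compact space of forests that is invariant under left translation by $G$.

\begin{lemma}\label{lem forest}
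If there is a random forest that contains each edge with probability at least $1-\varepsilon$, then $\kappa(G)\leq2\varepsilon$.
\end{lemma}

\begin{proof}
Let $(X,\mu)$ be the random forest. Let $S$ consist of the pairs $(g,x)$ such that $g^{-1}$ and $e$ are connected in $x$. For such a pair, let $c(g,x)\in\F$ be the label of a path in $x$ from $g^{-1}$ to $e$. As $x$ is a forest, this does not depend on the path.

Translation by $h^{-1}$ takes a path from $g^{-1}$ to $e$ in $hx$ to a path from $(gh)^{-1}$ to $h^{-1}$ in $x$ with the same label. It follows that $c$ is a partial cocycle. If $x$ contains the edge $(g_i^{-1},i)$, then $c(g_i,x)=s_i$. Hence
$$
\|\Psi_c(\delta_{g_i})-u_i\|\leq\int\|\widehat c(g_i,x)-u_i\|\,d\mu(x)\leq2\varepsilon.
$$
Now compose $\Psi_c$ with the canonical map from $C^*(G)$ to the crossed product.
\end{proof}

\begin{proposition}\label{prop powers}
Let $m\geq4$. Suppose that every non-empty reduced word in $\F$ that is trivial in $G$ has a subword $y^m$ with $y$ non-empty. Then
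$$
\kappa(G)\leq\frac{4\log m+16}{m}.
$$
\end{proposition}

\begin{proof}
Put $\eta=2\log(m)/m<1$, and declare each edge open with probability $1-\eta$, independently. Call a path \emph{bad} if its edges are open and pairwise distinct and its label has the form $y^m$ with $y$ non-empty. Let $x$ be the set of open edges that lie on no bad path. The law of $x$ is invariant under $G$.

The label of a cycle is a non-empty word that is trivial in $G$. It is reduced, because consecutive edges of the cycle are distinct. So a cycle of open edges has a bad subpath, and therefore $x$ is a forest.

Fix an edge. There are at most $4^\ell$ words $y$ of length $\ell$. For each of them, at most $m\ell$ paths with label $y^m$ pass through the edge, since such a path is determined by the position at which it does so. Each of these paths is bad with probability at most $(1-\eta)^{m\ell}\leq m^{-2\ell}$. The probability that the edge is missing from $x$ is thus at most
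$$
\eta+\sum_{\ell\geq1}m\ell\Big(\frac4{m^2}\Big)^\ell=\eta+\frac{4}{m}\Big(1-\frac4{m^2}\Big)^{-2}\leq\frac{2\log m+8}{m}.
$$
Lemma \ref{lem forest} completes the proof.
\end{proof}

\begin{corollary}\label{cor burnside}
We have $\kappa(B(2,n))\to0$ as $n\to\infty$ through odd integers.
\end{corollary}

\begin{proof}
By the main theorem of \cite{Cou}, there are constants $n_0$ and $\xi$ with the following property for odd $n\geq n_0$. A reduced word is trivial in $B(2,n)$ if and only if it can be turned into the empty word by moves that replace a subword $y^k$, with $k>n/2-\xi$, by $y^{k-n}$ and then reduce. In particular, a non-empty trivial word has such a subword. So Proposition \ref{prop powers} applies with $m=\lfloor n/2-\xi\rfloor$ for all large odd $n$.
\end{proof}

\section{Wreath products, rank gradient, and piecewise projective groups}\label{sec free}

We now apply Lemma \ref{lem dense} in three settings. The functions on $X$ come from an abelian normal subgroup in the first, from matrix coefficients in the second, and from fixed point sets in the third.

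\begin{proposition}\label{prop wreath}
If $K$ is non-trivial and $H$ is non-amenable, then $\kappa(K\wr H)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem permanence} we may assume that $K$ is cyclic and $H$ is countable. Then $C^*(K\wr H)=C(X)\rtimes_{\max}H$, where $X=\widehat K^H$. Equip $X$ with its Haar measure. Bowen \cite{Bow}, extending the theorem of Gaboriau and Lyons \cite{GL}, proved that every non-trivial Bernoulli shift of a countable non-amenable group has a measurable free subgroup that preserves the measure. As $\pi$ is normal on $L^\infty(X)$, Lemma \ref{lem dense} applies to $D=C(X)\rtimes_{\max}H$.
\end{proof}

The \emph{rank gradient} of a finitely generated group $G$ is the infimum of $(d(H)-1)/[G:H]$ over the finite index subgroups $H$, where $d(H)$ is the minimal number of generators.

\begin{proposition}\label{prop rank}
Let $G$ be finitely generated and residually finite. If $G$ has positive rank gradient or positive first $\ell^2$-Betti number, then $\kappa(G)=0$.
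\end{proposition}

\begin{proof}
Choose a decreasing sequence of finite index normal subgroups $G_k$ with trivial intersection, and let $X=\varprojlim G/G_k$ with its Haar measure. The action of $G$ on $X$ is free and ergodic. Its cost is at least one plus the rank gradient \cite{AN}, and at least one plus the first $\ell^2$-Betti number \cite{Gab}. An ergodic probability measure preserving action of cost greater than one has a measurable free subgroup \cite[Proposition 28.8]{KM}, which necessarily preserves the measure. So Lemma \ref{lem dense} gives $\kappa(C(X)\rtimes_{\max}G)=0$.

This algebra is the inductive limit of the algebras
$$
C(G/G_k)\rtimes_{\max}G\cong M_{[G:G_k]}(C^*(G_k)).
$$
Lemma \ref{lem permanence} now shows that $\kappa(G)\leq\inf_k\kappa(G_k)=0$.
\end{proof}

\begin{remark}
The proof shows that if $G$ is countable and residually finite and $C^*(G)$ is QWEP, then none of the actions on $\varprojlim G/G_k$ has a measurable free subgroup. If $G$ is also non-amenable, each of them is a counterexample to the measurable version of von Neumann's problem posed in \cite{GL}.
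\end{remark}

In the next result, $\PSL_2(\R)$ acts by M\"obius transformations on $\R\cup\{\infty\}$, and null sets refer to Lebesgue measure.

\begin{proposition}\label{prop projective}
Let $G$ be a countable group of increasing non-singular homeomorphisms of $\R$. Suppose that:
\begin{enumerate}
\item the sets $\Fix(h)$, $h\in G$, separate the points of $\R$;
\item there is a countable dense subgroup $\Lambda$ of $\PSL_2(\R)$ such that $\Lambda x\subseteq Gx$ for almost every $x$.
\end{enumerate}
Then $\kappa(G)=0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the rotation invariant probability measure on $\R\cup\{\infty\}$, and let $\varepsilon>0$. Every $s\in\PSL_2(\R)$ in some neighbourhood $U$ of the identity satisfies $\int r_s^{1/2}d\mu>1-\varepsilon$. By \cite[Theorem 1.1]{BG}, the group $\Lambda$ contains a free subgroup that is dense in $\PSL_2(\R)$. Choose two non-commuting elements $s_1,s_2$ of this subgroup in $U$. They generate a copy of $\F$, whose non-trivial elements have at most two fixed points each. By (2), this is a measurable free subgroup, and $\beta_i>1-\varepsilon$.

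Let $h\in G$. Each component of $\R\setminus\Fix(h)$ is the union of the translates, under the powers of $h$, of a wandering half-open interval with endpoints $x$ and $hx$. So Lemma \ref{lem fix} shows that $\pi(1_{\Fix(h)})$ belongs to the von Neumann algebra $W$ generated by $\pi(G)$.

The Borel sets $Z$ with $\pi(1_Z)\in W$ form a $\sigma$-algebra. By (1) it contains a countable family that separates points, so it contains all Borel sets. Hence $W$ contains the range of $\pi$, and Lemma \ref{lem dense} with $D=C^*(G)$ gives $\kappa(G)\leq\varepsilon$.
\end{proof}

For a unital subring $R$ of $\R$, Monod's group $H(R)$ consists of the increasing homeomorphisms of $\R$ that are piecewise in $\PSL_2(R)$, with finitely many breakpoints, each fixed by a hyperbolic element of $\PSL_2(R)$ \cite{Mon}. By the Lodha--Moore group we mean the finitely presented piecewise projective group $\langle a,b,c\rangle$ of \cite{LM}.

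\begin{corollary}\label{cor monod}
If $G$ is $H(R)$ for some $R\neq\Z$, or the Lodha--Moore group, then $\kappa(G)=0$.
\end{corollary}

\begin{proof}
For $H(R)$, we may assume by Lemma \ref{lem permanence} that $R$ is countable. As $R$ is dense in $\R$, the group $\Lambda=\PSL_2(R)$ is dense in $\PSL_2(\R)$. By \cite[Proposition 9]{Mon} we have $\Lambda x\subseteq H(R)x\cup\{\infty\}$ for all $x\in\R$, which gives condition (2) of Proposition \ref{prop projective}. If $\gamma\in\Lambda$ is hyperbolic with fixed points $p<q$ in $\R$, then the map equal to $\gamma$ on $(p,q)$ and to the identity elsewhere is in $H(R)$. Its fixed point set is $\R\setminus(p,q)$. Such pairs $(p,q)$ are dense among all increasing pairs, so condition (1) holds.

The orbits of the Lodha--Moore group are the intersections with $\R$ of the orbits of the group $\Lambda$ generated by $t\mapsto t+1$, $t\mapsto2t$ and $t\mapsto-1/t$ \cite[Section 2]{LM}, and $\Lambda$ is dense in $\PSL_2(\R)$. The generator $b$ has fixed point set $(-\infty,0]$. Its conjugates therefore have fixed point sets $(-\infty,r]$ for a dense set of $r$, and these separate points.
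\end{proof}

\begin{proof}[Proof of Theorem \ref{thm groups}]
By Corollary \ref{cor burnside}, Propositions \ref{prop wreath} and \ref{prop rank}, and Corollary \ref{cor monod}, each group in the list has $\kappa<\kappa_0$. Lemma \ref{lem permanence} gives $\kappa(G)<\kappa_0$, and Proposition \ref{prop test} applies.
\end{proof}

\section{Questions}\label{sec questions}

\begin{enumerate}
\item Is there a non-amenable discrete group $G$ such that $C^*(G)$ has the WEP? Our methods do not decide this for Thompson's group $F$, which was recently shown to be non-amenable (see the references in \cite{Roy}). Nor do they cover all infinite residually finite torsion groups with property (T).

\item Can $A\otimes_{\max}B$ have the WEP for two non-nuclear unital $C^*$-algebras $A$ and $B$? By Theorem \ref{thm tensor}, neither can be a von Neumann algebra. A negative answer would show that $G$ is amenable whenever $C^*(G\times G)$ has the WEP. It would also settle the case of $F$, which contains a copy of $F\times F$.

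\item Does the WEP for $A\otimes\B(\ell^2)$ imply that $A$ is nuclear? The representation used in Section \ref{sec tensor} need not be continuous for the minimal norm.

\item How large can $\kappa_0$ be taken? An explicit value would remove the dependence of the exponent in Theorem \ref{thm groups}(1) on the constants of \cite{MIP}.
\end{enumerate}

\end{document}
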